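\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage{tikz-cd}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\Log}{\mathcal{L}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\af}[1]{\Theta_{#1}}
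\newcommand{\gp}{\mathrm{gp}}
\newcommand{\longsimeq}{\overset{\sim}{\longrightarrow}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}

\title[Artin fans, fiber products and base change]{Artin fans commute with fiber products and base change}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Artin fan of a product of log algebraic stacks, locally of finite type over a field, is always the product of their Artin fans. Over a log Deligne--Mumford base, relative Artin fans commute with fiber products and with base change as soon as they exist. Hablicsek, Herr and Leonardi had proved the product formula for quasicompact, log flat maps with log reduced geometric fibers.

The proof rests on a base change theorem for global sections of \'etale sheaves that needs neither properness nor flatness. Examples show that the conditions on the base cannot be dropped. As an application, log Hochschild homology is formal in characteristic zero without log smoothness.
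\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}

The Artin fan $\af{X}$ of a log scheme $X$ is an algebraic stack that records the strata of $X$ and their incidences. More generally, a map $X\to S$ is classified by a map to Olsson's stack $\Log S$ of log structures over $S$. The \emph{relative Artin fan} is the initial factorization
\[X\to \af{X/S}\to \Log S\]
whose second arrow is \'etale and representable by algebraic spaces. It exists when $S$ is the spectrum of a field with trivial log structure, and is then $\af{X}$. Over other bases it may fail to exist.

Hablicsek, Herr and Leonardi base their approach to log Hochschild homology on the formula $\af{X\times Y}\simeq\af{X}\times\af{Y}$, which they prove for log smooth, quasicompact $X$ and $Y$ \cite[Theorem A]{HHL23}. Their relative version \cite[Theorem 3.1]{HHL23} asks that $X\to S$ and $Y\to S$ be quasicompact and log flat, with log reduced geometric fibers. Over a field, this leaves out log points, boundary strata, special fibers of degenerations, and many moduli spaces of stable log maps.

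In this paper we:
\begin{enumerate}
\item remove all three hypotheses from the product formula;
\item prove that relative Artin fans commute with base change;
\item show that the remaining conditions, which concern only the base, cannot be dropped;
\item deduce formality of log Hochschild homology in characteristic zero for log schemes that need not be log smooth.
\end{enumerate}
All stacks are quasiseparated and locally of finite type over a field or over $\ZZ$. All log structures are fine and saturated (f.s.), and $\times^\ell$ is the f.s.\ fiber product.

\subsection{The product formula}

\begin{mainthm}[Corollary \ref{cor:absolute}]\label{main:absolute}
For any two log algebraic stacks $X,Y$ over a field,
\[\af{X\times Y}\longsimeq\af{X}\times\af{Y}.\]
\end{mainthm}

In the relative case, the only assumption on $X$ and $Y$ is that the right side of the formula be defined.

\begin{mainthm}[Theorem \ref{thm:relative}]\label{main:relative}
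Let $S$ be a log scheme or a log Deligne--Mumford stack. Let $X,Y$ be log algebraic stacks over $S$ that admit relative Artin fans, and let $T\to S$ be any map of log algebraic stacks. Then $X\times^\ell_SY\to S$ and $X\times_S^\ell T\to T$ admit relative Artin fans, and
\[\af{X\times^\ell_SY/S}\longsimeq\af{X/S}\times^\ell_S\af{Y/S},
\qquad
\af{X\times^\ell_ST/T}\longsimeq\af{X/S}\times^\ell_ST.\]
\end{mainthm}

The same statement for an arbitrary base is false. The product formula fails over every Artin stack with a nonclosed point of finite type, over the closed point $B\GG_m^2$ of $[\Aff^2/\GG_m^2]$, and over a henselian discrete valuation ring (\S\ref{ss:sharp}). Over an Artin stack $S$, both formulas do hold if the relative Artin fans exist on a smooth cover of $S$ by a scheme (Theorem \ref{thm:artinbase}). That statement contains \cite[Theorem 3.1]{HHL23}.

\subsection{Why is flatness not needed?}

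Under the hypotheses of \cite{HHL23}, the map $X\to\af{X/S}$ is flat and surjective with geometrically connected fibers, and these properties survive pullback. They fail in general. For example, the standard log point has Artin fan $[\Aff^1/\GG_m]$ and misses its open point.

What remains is the universal property. It says that every \'etale sheaf of sets on $\af{X/S}$ has the same global sections as its pullback to $X$. Maps with this property are called \emph{terminally connected}. The property is global, and the log point shows that it can be lost on an open substack of the target. Our main step is that it is never lost under a base change that comes from $S$. This has nothing to do with log structures.

\begin{mainthm}[Theorem \ref{thm:basechange}]\label{main:basechange}
Let $g:X\to\sB$ be a terminally connected map of algebraic stacks over a Deligne--Mumford stack $S$. Then $X\times_ST\to\sB\times_ST$ is terminally connected for every algebraic stack $T$ over $S$.
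\end{mainthm}

Proper base change reduces us to the case where $T$ is open in $S$. A section over $X\times_ST$ then descends on each closed fiber, and we must show that the resulting sections fit together. We first prove that their union is locally constructible, which lets us assume that $S$ is a curve. Over a curve, we use the section itself to extend the sheaf across the complement of $T$, and the hypothesis on $g$ applies.

\subsection{Log Hochschild homology}

Artin fans are not functorial, but Theorem \ref{main:absolute} gives a map $\af{X}\to\af{X\times X}$ compatible with the diagonal of any log scheme $X$. As in \cite{HHL23}, pulling it back factors the diagonal as
\[X\overset{i}{\longrightarrow}B\longrightarrow X\times X,\]
a strict map followed by a log \'etale one. Log Hochschild homology is the endofunctor $i^*i_*$.

\begin{mainthm}[Theorem \ref{thm:formality}]\label{main:formality}
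For any log scheme $X$ over a field of characteristic zero,
\[i^*i_*(-)\simeq(-)\otimes\Sym(\LL_{X/B}).\]
If $X$ is log flat, then $\LL_{X/B}\simeq\LL^{\log}_X[1]$.
\end{mainthm}

This is \cite[Theorem B]{HHL23} when $X$ is log smooth, quasicompact and weakly log separated. Once $i$ is known to be an immersion, Theorem \ref{main:formality} is a short consequence of the ordinary Hochschild--Kostant--Rosenberg (HKR) theorem for singular algebras.

\subsection{Earlier work}

Artin fans were constructed in \cite{AW18} for log smooth schemes and in \cite{ACMW17} without log smoothness. The closest results to Theorems \ref{main:absolute} and \ref{main:relative} that we know are those of \cite[\S3]{HHL23}, which are applied to log orbifolds in \cite{HHL26}.

For a strict map, the relative Artin fan is the initial \'etale factorization. If the map is flat and of finite presentation with reduced geometric fibers, this is the space of connected components of the fibers \cite[(6.8)]{LMB00}, \cite{Rom11}, which commutes with base change. See \cite{FK15, FG22} for more on \'etale factorizations of flat maps. The term ``terminally connected'' comes from topos theory \cite[\S4.7]{Car19}, \cite{CO25}, where Lemma \ref{lem:initial} below is a standard fact.

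Other HKR theorems and filtrations in log geometry, for Rognes' and Olsson's definitions of log Hochschild homology, appear in \cite{BLPO22, Ols24, Sta26}.

\subsection*{Conventions}

Fix a ring $\Lambda$ that is a field or $\ZZ$. A \emph{stack} is an algebraic stack locally of finite type over $\Lambda$ and quasiseparated in the sense of \cite{Stacks}. It need not be quasicompact, and its diagonal need not be separated. \emph{Deligne--Mumford} stacks are assumed to have separated diagonal, as in \cite{LMB00}. \emph{Representable} means representable by algebraic spaces. The symbol $\times_S$ is the fiber product of underlying stacks, and $X_T=X\times_ST$.

We write $|X|$ for the space of \emph{finite type} points of $X$, and ``point'' means a point of $|X|$. Since $\Lambda$ is Jacobson, open, closed and constructible subsets are determined by these points, and Chevalley's theorem holds for them. The space $|X|$ is noetherian if $X$ is quasicompact.

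Every point of a Deligne--Mumford stack is closed, because its preimage in an affine \'etale chart is a finite set of closed points. This fails for $[\Aff^1/\GG_m]$.

\section{Sheaves and Artin fans}\label{s:basics}

This section collects preliminaries. Readers who know Artin fans may read Definition \ref{def:tc} and Lemma \ref{lem:tc} and move on to Section \ref{s:basechange}.

\subsection{Terminally connected maps}

A \emph{sheaf} on a stack $\sB$ is a representable \'etale map $E\to\sB$. Equivalently, it is a system of sheaves of sets on the small \'etale sites of the schemes over $\sB$, compatible with pullback. For $X\to\sB$, write
\[\Gamma(X,E)=\Hom_\sB(X,E).\]
The diagonal of $E\to\sB$ is an open immersion of locally noetherian stacks. So $E$ is quasiseparated, sections of $E\to\sB$ are open immersions, and the locus where two elements of $\Gamma(X,E)$ agree is open. Sheaves and their sections satisfy smooth descent. Colimits of sheaves exist and commute with pullback.

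\begin{definition}\label{def:tc}
A map $g:X\to\sB$ is \emph{terminally connected} if $\Gamma(\sB,E)\to\Gamma(X,E)$ is bijective for every sheaf $E$ on $\sB$.
\end{definition}

Composites of terminally connected maps are terminally connected.

\begin{lemma}\label{lem:tc}
Let $g:X\to\sB$ be terminally connected.
\begin{enumerate}
\item\label{it:proper} If $h:\sB'\to\sB$ is proper and representable by schemes, then $X\times_\sB\sB'\to\sB'$ is terminally connected.
\item\label{it:locfin} Let $(Z_n)_{n\in\NN}$ be closed subsets of $|\sB|$, with repetitions allowed. Suppose a quasicompact open of $\sB$ meets $Z_n$ for infinitely many $n$. Then some quasicompact open of $X$ meets $g^{-1}(Z_n)$ for infinitely many $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The direct image of a sheaf of sets along a proper map of schemes commutes with base change \cite[XII, 5.1(i)]{SGA4}. So a sheaf $E'$ on $\sB'$ has a direct image $h_*E'$ on $\sB$ with $\Gamma(Z,h_*E')=\Gamma(Z\times_\sB\sB',E')$ for every $Z\to\sB$. Take $Z=\sB$ and $Z=X$.

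(2) Let $E_n$ be the direct image of the constant sheaf $\ZZ/2$ on the reduced closed substack $Z_n$, with its section $1_n$. Put $E=\bigoplus_nE_n$. If the conclusion fails, the sum $\sum_n1_n$ is locally finite on $X$ and defines an element of $\Gamma(X,E)$. This comes from some $t\in\Gamma(\sB,E)$. The $n$th component of $t$ has the same pullback to $X$ as $1_n$, so it equals $1_n$. On a quasicompact open of $\sB$, only finitely many components of $t$ are nonzero. Such an open therefore meets $Z_n$ for only finitely many $n$, a contradiction.
\end{proof}

\subsection{Relative Artin fans}

For a log stack $S$, the stack $\Log S$ classifies f.s.\ log structures on $S$-schemes together with a map from the log structure of $S$. It is algebraic and locally of finite presentation over $S$, with diagonal of finite presentation \cite{Ols03}. The locus of strict maps is an open substack $S\subseteq\Log S$. We give each sheaf on $\Log S$ the pullback of the universal log structure. It is then a log stack over $S$.

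\begin{lemma}\label{lem:initial}
A factorization $X\to\sB\to\Log S$ through a sheaf $\sB$ on $\Log S$ is the relative Artin fan if and only if $X\to\sB$ is terminally connected.
\end{lemma}

\begin{proof}
The factorization is initial exactly when $\Hom_{\Log S}(\sB,\sC)\to\Hom_{\Log S}(X,\sC)$ is bijective for every sheaf $\sC$ on $\Log S$. This is the map $\Gamma(\sB,E)\to\Gamma(X,E)$ for $E=\sC\times_{\Log S}\sB$, which proves one direction.

Conversely, a sheaf $E$ on $\sB$ is also a sheaf on $\Log S$. For $Z=\sB$ or $X$, the set $\Gamma(Z,E)$ is the fiber of $\Hom_{\Log S}(Z,E)\to\Hom_{\Log S}(Z,\sB)$ over the structure map. Apply initiality to $\sC=E$ and $\sC=\sB$.
\end{proof}

Recall that $X\times^\ell_ST\to X\times_ST$ is finite, and is an isomorphism if $X\to S$ or $T\to S$ is strict \cite[III.2.1]{Ogu18}. The second part of the next lemma is used in \cite{HHL23}. We include a proof.

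\begin{lemma}\label{lem:representable}
Let $\sB$ be a sheaf on $\Log S$ and $T\to S$ a map of log stacks. Then $\sB\times^\ell_ST$ is a sheaf on $\Log T$. If $T$ is a sheaf on $\Log S$, then so is $\sB\times^\ell_ST$.
\end{lemma}

\begin{proof}
A map is log \'etale if and only if its classifying map is \'etale \cite[Theorem 4.6]{Ols03}. By the infinitesimal criterion, log \'etale maps are stable under composition and f.s.\ base change. It remains to check representability, that is, injectivity on automorphism groups.

Let $Z\to\sB\times^\ell_ST$ be a strict map from a scheme. Write $M_0,M_1,M_2,M$ for the log structures on $Z$ pulled back from $S$, $\sB$, $T$ and $\sB\times^\ell_ST$. We claim that an automorphism $a$ of $M_1$ compatible with both $M_0\to M_1$ and $\iota:M_1\to M$ is the identity. The same argument will apply to $M_2$.

Let $P_0,P_1,P_2,P$ be the characteristic monoids at a geometric point. Put $G=P_1^\gp\oplus_{P_0^\gp}P_2^\gp$, and let $R\subseteq G$ be the saturation of the image of $P_1\oplus P_2$. By construction of the f.s.\ fiber product, $P=R/F$ for a face $F$ of $R$. An element of $F$ has a positive multiple of the form $p_1+p_2$ with $p_j\in P_j$. The maps $P_j\to P$ are local maps of sharp monoids, so $p_1=p_2=0$. Hence $F$ is torsion and $P^\gp\otimes\QQ=G\otimes\QQ$. In particular,
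\[(P_1^\gp/P_0^\gp)\otimes\QQ\longrightarrow(P^\gp/P_0^\gp)\otimes\QQ\]
is injective, where the quotients denote cokernels.

It follows that $a$ acts trivially on this subspace and on the image of $P_0^\gp$, so it is unipotent on $P_1^\gp\otimes\QQ$. It also has finite order, since it permutes the finitely many irreducible elements of $P_1$. So it is the identity on $P_1$. Thus $a(m)=\chi(m)m$ for units $\chi(m)$, and $\iota a=\iota$ forces $\chi(m)=1$. This proves the claim.

Now let $\alpha$ be an automorphism of $Z\to\sB\times^\ell_ST$ with trivial image in $\Log S$. By the claim, its image in $\sB$ has trivial image in $\Log S$, and so is trivial. Its image in $T$ is also trivial if $\alpha$ is trivial in $\Log T$, or, by the claim for $M_2$, if $T$ is a sheaf on $\Log S$. In both cases $\alpha$ is trivial, because $\sB\times^\ell_ST\to\sB\times_ST$ is representable.
\end{proof}

\subsection{Existence over a field}

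Artin fans over a field are constructed in \cite[\S3.1]{ACMW17}. We adapt that argument to allow any ground field.

\begin{lemma}\label{lem:cone}
Let $P$ be a sharp f.s.\ monoid, $k$ a field, and $\sA$ the stack quotient of $A=\Spec k[P]$ by its dense torus. The inclusion of the closed point of $\sA$ is terminally connected.
\end{lemma}

\begin{proof}
Each stratum of $\sA$ is the classifying stack of a split torus, so its sheaves are pulled back from $\Spec k$. Sections over the closed point are therefore the same as sections at the origin $0\in A$. Restriction to the closed point is injective, because $\sA$ is the only open containing it.

A section at $0$ extends to an \'etale neighborhood $N\to A$ with a $k$-point over $0$. Shrink $N$ so that the preimage of each orbit closure is connected. These preimages are geometrically normal and have a $k$-point, so they are geometrically irreducible. The preimage of each orbit is then nonempty and geometrically connected, and the section over it comes from $\Spec k$. So its two pullbacks to $N\times_\sA N$ agree over every stratum, and it descends along the smooth surjection $N\to\sA$.
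\end{proof}

\begin{proposition}\label{prop:existence}
Every log stack $X$ over a field $k$ has an Artin fan $\af{X}=\af{X/\Spec k}$.
\end{proposition}

\begin{proof}
Write $\Log$ for $\Log\Spec k$. We must corepresent the functor $\Gamma(X,-)$ on sheaves on $\Log$. Suppose $X$ has a smooth cover by schemes $X_i$, and each $X_i\times_XX_j$ has one by schemes $X_{ijl}$, all admitting Artin fans. Then the coequalizer of $\coprod\af{X_{ijl}}\rightrightarrows\coprod\af{X_i}$ corepresents $\Gamma(X,-)$. So it suffices to show that a closed point $x$ of a log scheme $X$ has an \'etale neighborhood with an Artin fan.

After \'etale localization, $X$ is of finite type over a finite separable extension $k'/k$, the extension $\kappa(x)/k'$ is purely inseparable, and there is a chart by the characteristic monoid $P$ at $x$. Let $\sA$ be the stack of Lemma \ref{lem:cone} for $P$ and $k'$. It is a sheaf on $\Log$ \cite[Corollary 5.25]{Ols03}, and the chart is a strict map $X\to\sA$ taking $x$ to the closed point. Shrink $X$ so that every irreducible component of the preimage of every stratum has $x$ in its closure.

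For a sheaf $E$ on $\sA$, the composite
\[\Gamma(\sA,E)\to\Gamma(X,E)\to\Gamma(x,E)\]
is bijective by Lemma \ref{lem:cone}. Two sections over $X$ that agree at $x$ agree somewhere on each of the above components. Since $E$ is pulled back from $\Spec k'$ on each stratum, they agree everywhere. So the second map is injective and the first is bijective. Apply Lemma \ref{lem:initial}.
\end{proof}

\section{Base change for terminally connected maps}\label{s:basechange}

This section proves the following theorem. No log structures appear in it.

\begin{theorem}\label{thm:basechange}
Let $S$ be a Deligne--Mumford stack, $\pi:\sB\to S$ a map of stacks, and $g:X\to\sB$ a terminally connected map. For every stack $T\to S$, the map $g_T:X_T\to\sB_T$ is terminally connected.
\end{theorem}

The essential case is that of an open immersion.

\begin{proposition}\label{prop:open}
Theorem \ref{thm:basechange} holds when $T=U$ is an open substack of $S$.
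\end{proposition}

\subsection{Constructible sets}

\begin{lemma}\label{lem:constructible}
Let $W\to V$ be a map of affine schemes of finite type over $\Lambda$, and let $K\subseteq|W|$ be constructible.
\begin{enumerate}
\item\label{it:dense} There is a dense open $V'\subseteq V$ such that $K\cap|W_v|$ is dense in $\overline K\cap|W_v|$ for all $v\in|V'|$.
\item\label{it:fiberclosure} The union over $v\in|V|$ of the closures of the sets $K\cap|W_v|$ is constructible.
\item\label{it:curve} If $K$ is not closed, there is an integral closed subscheme $C\subseteq W$ of dimension one such that $K\cap|C|$ is not closed.
\item\label{it:sequence} If $W$ is integral, there is a sequence $w_n\in|W|$ such that each proper closed subset contains $w_n$ for only finitely many $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The set of scheme-theoretic points of $V$ over which $K$ is dense in $\overline K$ is constructible \cite[9.5.3]{EGA}. It contains the generic points of $V$.

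(2) This union agrees with $\overline K$ over $V'$. Replace $V$ by $V\setminus V'$ and use noetherian induction.

(3) Choose $w\in\overline K\setminus K$ and an irreducible component $Z$ of $\overline K$ through $w$. Then $K$ contains a dense open $Z'$ of $Z$. Take an integral curve in $Z$ through $w$ that meets $Z'$.

(4) If $\Lambda$ is countable, list the proper closed subsets as $Z_1,Z_2,\dots$ and choose $w_n\notin Z_1\cup\dots\cup Z_n$. If $\Lambda=k$ is any field, Noether normalization reduces us to $W=\Aff^d_k$. Let $k_0\subseteq\overline k$ be the algebraic closure of the prime field, and choose a sequence in $k_0^d$ by the countable case. Suppose a nonzero polynomial over $\overline k$ vanished on infinitely many terms. Expanding its coefficients in a $k_0$-basis of $\overline k$ would give a nonzero polynomial over $k_0$ doing the same. So this sequence also works over $k$.
\end{proof}

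A point of a stack need not be closed. The next lemma controls the points that specialize into a given set.

\begin{lemma}\label{lem:basin}
Let $E$ be a quasicompact stack and $A\subseteq|E|$ a constructible subset. Then
\[A^+=\bigl\{e\in|E| : \overline{\{e\}}\cap A\neq\varnothing\bigr\}\]
is constructible.
\end{lemma}

\begin{proof}
Choose a smooth surjection $p:W\to E$ from an affine scheme. The image $K$ of $W\times_EW\to W\times W$ is constructible. Let $K^-$ be the union of the closures of its fibers for the first projection $\mathrm{pr}_1$. It is constructible by Lemma \ref{lem:constructible}\eqref{it:fiberclosure}.

Let $w\in|W|$ and $e=p(w)$. The second projection is finite on $\mathrm{pr}_1^{-1}(w)$, and it maps the fiber $K_w$ onto $p^{-1}(e)$. So it maps $K^-_w$ onto the closure of $p^{-1}(e)$. That closure is $p^{-1}(\overline{\{e\}})$, because $p$ is open. Therefore
\[A^+=p\Bigl(\mathrm{pr}_1\bigl(K^-\cap\mathrm{pr}_2^{-1}p^{-1}(A)\bigr)\Bigr),\]
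which is constructible by Chevalley's theorem.
\end{proof}

\subsection{Restriction to an open substack}\label{ss:open}

In the situation of Proposition \ref{prop:open}, fix a sheaf $q:E\to\sB_U$ and an element $s\in\Gamma(X_U,E)$. We want a unique section $t$ of $q$ with $tg_U=s$.

Each point $u\in|U|$ is closed in $S$. Regard it as a reduced closed substack. The map $g_u:X_u\to\sB_u$ is terminally connected by Lemma \ref{lem:tc}\eqref{it:proper}, so there is a unique
\[t_u\in\Gamma(\sB_u,E)\qquad\text{with}\qquad t_ug_u=s|_{X_u}.\]
Any $t$ as above restricts to $t_u$ for all $u$. The fibers cover $|\sB_U|$ and two sections agree on an open, so there is at most one $t$.

For existence, consider
\[\Sigma=\bigcup_{u\in|U|}t_u(|\sB_u|)\subseteq|E|.\]
This set maps bijectively to $|\sB_U|$, contains $s(|X_U|)$, and is open in each fiber $|E_u|$. Let $\Sigma^\circ\subseteq E$ be the open substack given by its interior.

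The map $\Sigma^\circ\to\sB_U$ is \'etale and representable, and it is a monomorphism over each $u$. Its diagonal is thus a surjective open immersion, so $\Sigma^\circ\to\sB_U$ is an open immersion. If $\Sigma$ is open, this map is an isomorphism and its inverse is the required $t$. Conversely, if $t$ exists, then $\Sigma$ is its image. So \emph{$t$ exists if and only if $\Sigma$ is open.}

\begin{lemma}\label{lem:Sigma}
For each quasicompact open $\sB_0\subseteq\sB_U$, the set $\Sigma\cap q^{-1}(|\sB_0|)$ is a constructible subset of a quasicompact open of $E$.
\end{lemma}

\begin{proof}
By noetherian induction, it suffices to prove this over some nonempty open subset of each irreducible closed $Y\subseteq|\sB_0|$. Apply Lemma \ref{lem:constructible}\eqref{it:sequence} to an integral affine scheme dominating $Y$. We get points $b_n\in Y$ such that every infinite subsequence is dense in $Y$. Put $u_n=\pi(b_n)$, and let $Z_n$ be the closure of $b_n$ in $|\sB|$. As $u_n$ is closed in $S$, we have
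\[Z_n\subseteq|\sB_{u_n}|\subseteq|\sB_U|.\]

Every $Z_n$ meets $\sB_0$. By Lemma \ref{lem:tc}\eqref{it:locfin}, some quasicompact open $X_0\subseteq X$ meets $g^{-1}(Z_n)$ for infinitely many $n$. We may replace $X_0$ by $X_0\cap X_U$. Choose a quasicompact open $E_0\subseteq E$ containing $A=s(|X_0|)$, and form the constructible set $A^+\subseteq|E_0|$ of Lemma \ref{lem:basin}.

We have $A^+\subseteq\Sigma$. Indeed, the closure of a point of $E$ stays in its fiber over $U$, the set $\Sigma$ is open in that fiber, and $A\subseteq\Sigma$.

Suppose $x\in|X_0|$ maps into $Z_n$. Then $s(x)=t_{u_n}(g(x))$ lies in the closure of $t_{u_n}(b_n)$. So $t_{u_n}(b_n)$ belongs to $E_0$ and to $A^+$. The constructible set $q(A^+)\cap Y$ therefore contains $b_n$ for infinitely many $n$. It is dense in $Y$, so it contains a nonempty open $Y'\subseteq Y$. Since $q$ is injective on $\Sigma$,
\[\Sigma\cap q^{-1}(Y')=A^+\cap q^{-1}(Y').\qedhere\]
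\end{proof}

\begin{lemma}\label{lem:curve}
If $\dim S\le1$, then $\Sigma$ is open.
\end{lemma}

\begin{proof}
Let $D=|\sB_U|\setminus q(|\Sigma^\circ|)$, a closed subset of $|\sB_U|$. We first show that $D$ is closed in $|\sB|$.

Let $\sB_1\subseteq\sB$ be a quasicompact open, and put $\sB_0=\sB_1\cap\sB_U$. By Lemma \ref{lem:Sigma}, the part of $\Sigma$ over $\sB_0$ is constructible in a quasicompact open $E_0\subseteq q^{-1}(\sB_0)$. Its complement $K\subseteq|E_0|$ is constructible, and is closed in each fiber over $U$.

Choose an \'etale map $V\to U$ from an affine scheme whose image contains that of $\sB_0$, and a smooth surjection $W\to E_0\times_UV$ from an affine scheme. Apply Lemma \ref{lem:constructible}\eqref{it:dense} to the preimage of $K$ in $W$. It shows that this preimage equals its closure over a dense open $V'\subseteq V$. Closure commutes with smooth pullback, and $V\setminus V'$ is finite. So $\overline K\setminus K$ lies over a finite set $F\subseteq|U|$.

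The open set $|E_0|\setminus\overline K$ is contained in $\Sigma^\circ$. Hence $D\cap|\sB_1|\subseteq\pi^{-1}(F)$. But $\pi^{-1}(F)$ is closed in $|\sB|$ and contained in $|\sB_U|$. So $D\cap|\sB_1|$ is closed in $|\sB_1|$, and $D$ is closed in $|\sB|$.

Now $\Sigma^\circ\simeq\sB_U\setminus D$ is open both in $E$ and in $\sB\setminus D$. Gluing along it gives a sheaf
\[E'=E\sqcup_{\Sigma^\circ}(\sB\setminus D)\]
on $\sB$, whose restriction to $\sB_U$ is $E$. The opens $X_U$ and $g^{-1}(\sB\setminus D)$ cover $X$. Map the first to $E$ by $s$, and the second to $\sB\setminus D$ by $g$. On the overlap $s$ lands in $\Sigma^\circ$, so the two maps glue to an element of $\Gamma(X,E')$.

Since $g$ is terminally connected, this element comes from a section of $E'$ over $\sB$. Its restriction to $\sB_U$ is the required $t$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:open}]
Suppose $\Sigma$ is not open. Then there is a smooth map $W\to E$ from an affine scheme such that the preimage $K$ of $|E|\setminus\Sigma$ is not closed. By Lemma \ref{lem:Sigma}, $K$ is constructible. Lemma \ref{lem:constructible}\eqref{it:curve} gives an integral curve $C\subseteq W$ such that $K\cap|C|$ is not closed.

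Let $S'\subseteq S$ be the reduced closure of the image of $C$, so that $\dim S'\le1$. The map $g_{S'}$ is terminally connected by Lemma \ref{lem:tc}\eqref{it:proper}. Restricting $U$, $E$ and $s$ to $S'$ replaces $\Sigma$ by $\Sigma\cap|E_{S'}|$, which is open in $|E_{S'}|$ by Lemma \ref{lem:curve}. As $C\to E$ factors through $E_{S'}$, the set $K\cap|C|$ is closed. This is a contradiction.
\end{proof}

\subsection{Arbitrary base change}

\begin{proof}[Proof of Theorem \ref{thm:basechange}]
For a sheaf $E$ on $\sB_T$, the sets $\Gamma(\sB_T,E)$ and $\Gamma(X_T,E)$ are the limits of the corresponding sets for affine schemes smooth over $T$. So we may assume $T$ is affine. Choose a quasicompact open $S_0\subseteq S$ containing its image, and an immersion $T\to\PP^n_\Lambda$.

The graph $T\to S_0\times T$ is a base change of the diagonal of $S_0$. Hence $T\to S_0\times\PP^n$ is representable, separated and quasifinite. By Zariski's main theorem \cite[Th\'eor\`eme 16.5]{LMB00}, it is an open immersion followed by a finite map. We obtain maps of Deligne--Mumford stacks
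\[T\longrightarrow\overline T\longrightarrow S_0\times\PP^n\longrightarrow S_0\longrightarrow S.\]
The outer two are open immersions, and the inner two are proper and representable by schemes. Pull $g$ back along them in turn, using Proposition \ref{prop:open} for the outer maps and Lemma \ref{lem:tc}\eqref{it:proper} for the inner ones.
\end{proof}

The same argument gives a converse for quasicompact maps.

\begin{proposition}\label{prop:curvetest}
Let $g:X\to\sB$ be a map of stacks over a Deligne--Mumford stack $S$, with $X\to S$ quasicompact. If $g_{S'}$ is terminally connected for every reduced closed substack $S'\subseteq S$ of dimension at most one, then so is $g$.
\end{proposition}

\begin{proof}
Take $U=S$ in \S\ref{ss:open}. The hypothesis provides the sections $t_u$, and says that $\Sigma\cap|E_{S'}|$ is open for each $S'$. By the proof of Proposition \ref{prop:open}, it is enough to show that $\Sigma$ is locally constructible.

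The closure of a point of $\sB_u$ meets $g(|X_u|)$. Otherwise its complement would be a sheaf with a section over $X_u$ and none over $\sB_u$. For a quasicompact open $S_0\subseteq S$, put $A=s(|X_{S_0}|)$. As in Lemma \ref{lem:Sigma}, the part of $\Sigma$ over $S_0$ is then $A^+$, which is constructible.
\end{proof}

\section{Artin fans of fiber products}\label{s:products}

We can now prove the product formula.

\begin{theorem}\label{thm:relative}
Let $S$ be a log Deligne--Mumford stack, and let $X\to S$ be a map of log stacks that admits a relative Artin fan.
\begin{enumerate}
\item\label{it:bc} For every map $T\to S$ of log stacks, the relative Artin fan of $X\times^\ell_ST\to T$ is
\[X\times^\ell_ST\longrightarrow\af{X/S}\times^\ell_ST\longrightarrow\Log T.\]
\item\label{it:prod} If $Y\to S$ also admits a relative Artin fan, then that of $X\times^\ell_SY\to S$ is
\[X\times^\ell_SY\longrightarrow\af{X/S}\times^\ell_S\af{Y/S}\longrightarrow\Log S.\]
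\end{enumerate}
\end{theorem}

\begin{proof}
Put $\sB=\af{X/S}$. Since $X\to\sB$ is strict, the square of underlying stacks
\[
\begin{tikzcd}
X\times^\ell_ST\ar[r]\ar[d] & X\times_ST\ar[d]\\
\sB\times^\ell_ST\ar[r] & \sB\times_ST
\end{tikzcd}
\]
is Cartesian. The right arrow is terminally connected by Lemma \ref{lem:initial} and Theorem \ref{thm:basechange}. The bottom arrow is finite, so the left arrow is terminally connected by Lemma \ref{lem:tc}\eqref{it:proper}. Lemmas \ref{lem:representable} and \ref{lem:initial} give (1).

For (2), put $\sC=\af{Y/S}$ and consider
\[X\times^\ell_SY\longrightarrow\sB\times^\ell_SY\longrightarrow\sB\times^\ell_S\sC.\]
The first map is terminally connected by the above with $T=Y$. So is the second, by the same argument for $Y\to\sC$ with $T=\sB$. The composite is therefore terminally connected, and we conclude by Lemmas \ref{lem:representable} and \ref{lem:initial} again.
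\end{proof}

\begin{corollary}\label{cor:absolute}
For any log stacks $X,Y$ over a field $k$, we have $\af{X\times Y}\simeq\af{X}\times\af{Y}$.
\end{corollary}

\begin{proof}
Take $S=\Spec k$ and use Proposition \ref{prop:existence}.
\end{proof}

The next corollary extends \cite[Proposition 3.3]{HHL23} in the same way.

\begin{corollary}
Let $S,T$ be log Deligne--Mumford stacks. If $X\to S$ and $Y\to T$ admit relative Artin fans, so does their product, and
\[\af{X\times Y/S\times T}\simeq\af{X/S}\times\af{Y/T}.\]
\end{corollary}

\begin{proof}
Write $X\times Y=(X\times T)\times^\ell_{S\times T}(S\times Y)$. Apply Theorem \ref{thm:relative}\eqref{it:bc} to each factor, and then Theorem \ref{thm:relative}\eqref{it:prod}.
\end{proof}

\begin{example}
Many maps that are not log flat, or do not have log reduced fibers, admit relative Artin fans.

For any log stack $Z$ over a field $k$ and any log stack $S$ over $k$, the projection $Z\times S\to S$ has relative Artin fan $\af{Z}\times S$, by Theorem \ref{thm:relative}\eqref{it:bc}.

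A strict, proper, surjective map of log schemes $X\to S$ with geometrically connected fibers is terminally connected, by proper base change. So $\af{X/S}=S$. This includes the blowup of a point on a smooth surface, and elliptic fibrations with multiple fibers.
\end{example}

\subsection{Artin stacks as bases}

\begin{theorem}\label{thm:artinbase}
Let $S$ be any log stack, and $W\to S$ a strict smooth surjection from a scheme. If $X_W\to W$ admits a relative Artin fan, then so does $X\to S$, and Theorem \ref{thm:relative}\eqref{it:bc} holds. If $Y_W\to W$ also admits one, then Theorem \ref{thm:relative}\eqref{it:prod} holds.
\end{theorem}

\begin{proof}
Put $W_1=W\times_SW$. By Theorem \ref{thm:relative}\eqref{it:bc} over $W$, both pullbacks of $\af{X_W/W}$ to $W_1$ are the relative Artin fan of $X_{W_1}\to W_1$. They are thus uniquely isomorphic as factorizations. The same uniqueness over $W\times_SW\times_SW$ gives the cocycle condition. Since $\Log W=\Log S\times_SW$, smooth descent produces a factorization $X\to\sB\to\Log S$ through a sheaf.

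Let $T$ be a stack over $S$. By Theorem \ref{thm:basechange} over $W$, the map $X_T\to\sB_T$ becomes terminally connected over both $T\times_SW$ and $T\times_SW_1$. Sections satisfy smooth descent, so $X_T\to\sB_T$ is terminally connected. The case $T=S$ shows that $\sB=\af{X/S}$. The case of general $T$ is all that the proof of Theorem \ref{thm:relative} uses.
\end{proof}

The hypotheses of \cite[Theorem 3.1]{HHL23} pass to $X_W\to W$ and imply that its relative Artin fan exists \cite[\S3.2]{HHL23}. So that theorem is a special case. For Deligne--Mumford $S$, Theorems \ref{thm:relative} and \ref{thm:artinbase} together show that existence of the relative Artin fan is smooth-local on $S$.

\subsection{The hypotheses on the base}\label{ss:sharp}

Over an Artin stack, existence of $\af{X/S}$ and $\af{Y/S}$ alone is not enough.

\begin{proposition}
Let $S$ be a log stack with a nonclosed point. There are strict maps $X,Y\to S$ of finite type, admitting relative Artin fans, such that $\af{X/S}\times^\ell_S\af{Y/S}$ is not the relative Artin fan of $X\times^\ell_SY$.
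\end{proposition}

\begin{proof}
Let $y\in|S|$ be nonclosed, with closure $K$. The set $\{y\}$ is locally constructible and dense in $K$, so it is open in $K$. Thus $Z=K\setminus\{y\}$ is closed and nonempty. Put $X=S\setminus Z$, and let
\[Y=(S\times\{0\})\cup(Z\times\Aff^1)\cup(K\times\{1\})\subseteq S\times\Aff^1,\]
with $Z$ and $K$ reduced and all log structures pulled back from $S$. Clearly $\af{X/S}=X$.

We claim $Y\to S$ is terminally connected. Given a sheaf $E$ on $S$ and $s\in\Gamma(Y,E)$, the only section over $S$ that can induce $s$ is $t=s|_{S\times\{0\}}$. The locus where $s$ and $t$ agree is open in $Y$. It contains $Z\times\Aff^1$, because $\Aff^1$ is geometrically connected. It therefore meets $K\times\{1\}$, and so contains the dense point $(y,1)$. Hence it is all of $Y$. This proves the claim, so $\af{Y/S}=S$.

The product of the Artin fans is thus $X$. But $X\times_SY$ is the disjoint union of $X$ and a copy of the point $y$. Its map to $X$ is not terminally connected, as the sheaf $X\sqcup X$ shows.
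\end{proof}

The formula can fail even when $S$ has a single point.

\begin{example}
Work over a field, and let $S=B\GG_m^2$ be the closed point of $[\Aff^2/\GG_m^2]$, with the induced log structure. Let $\sB\to S$ be the pullback of the blowup chart
\[[\Aff^2/\GG_m^2]\to[\Aff^2/\GG_m^2],\qquad(a,b)\mapsto(a,ab).\]
Then $\sB=\{a=0\}$ is a sheaf on $\Log S$, and $\sB\to S$ is a monomorphism of log stacks. Let $X=\{b=0\}$ and $Y=\{b\neq0\}$ be the two points of $\sB$. We have $\af{Y/S}=Y$, and $\af{X/S}=\sB$ by Lemmas \ref{lem:cone} and \ref{lem:tc}\eqref{it:proper}. Therefore
\[X\times^\ell_SY=\varnothing,\qquad\af{X/S}\times^\ell_S\af{Y/S}=Y\neq\varnothing.\]
\end{example}

Nor can $\Lambda$ be replaced by an arbitrary noetherian ring.

\begin{example}
Let $S$ be the spectrum of a henselian discrete valuation ring, with generic point $X$ and closed point $Y$. Use trivial log structures. Both maps to $S$ are of finite type. We have $\af{X/S}=X$, and $\af{Y/S}=S$ because $S$ is henselian. The product of the Artin fans is $X$, while $X\times_SY$ is empty.
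\end{example}

\section{Application to log Hochschild homology}\label{s:hochschild}

Let $X\to S$ be a map of log schemes over a field $k$, with relative Artin fan $\Theta$. When $S=\Spec k$, this is no condition on $X$. By Theorem \ref{thm:relative}, the diagonal of $\Theta$ is a map to the relative Artin fan of $X\times^\ell_SX$. Following \cite[\S4]{HHL23}, define $B$ by the Cartesian square
\[
\begin{tikzcd}
X\ar[r,"i"]\ar[dr] & B\ar[r]\ar[d] & X\times^\ell_SX\ar[d]\\
 & \Theta\ar[r] & \af{X\times^\ell_SX/S}.
\end{tikzcd}
\]
Then $B=X\times_\Theta X$ is an algebraic space and $i$ is strict. The map $B\to X\times^\ell_SX$ is log \'etale, being pulled back from a map between log \'etale $S$-stacks.

Functors, tensor products and symmetric algebras in this section are derived. Write $\LL^{\log}_{X/S}=\LL_{X/\Log S}$ for Olsson's log cotangent complex \cite{Ols05}.

\begin{theorem}\label{thm:formality}
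If $k$ has characteristic zero, there is an isomorphism
\[i^*i_*(-)\simeq(-)\otimes\Sym(\LL_{X/B})\]
of endofunctors of the quasicoherent derived category of $X$. If $X\to S$ is log flat, then $\LL_{X/B}\simeq\LL^{\log}_{X/S}[1]$.
\end{theorem}

The next lemma takes the place of weak log separatedness. The log smooth case is remarked on in \cite[\S2]{HHL26}.

\begin{lemma}\label{lem:immersion}
The map $i:X\to B$ is an immersion.
\end{lemma}

\begin{proof}
The composite $X\to B\to X\times X$ is an immersion, so it suffices to show that the diagonal of $B\to X\times X$ is one. That is, the locus where an automorphism of an object of $\Theta$ is trivial should be locally closed.

Since $\Theta\to\Log S$ is representable, this is the locus where the induced automorphism $a$ of the log structure $M$ is trivial. \'Etale locally, $M$ is generated by units and finitely many sections $m_j$. The locus where all the ratios $a(m_j)/m_j\in M^\gp$ are units is open. On it, the equations $a(m_j)/m_j=1$ define a closed subscheme.
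\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:formality}]
Replacing $B$ by an open neighborhood of $X$ changes neither $i^*i_*$ nor $\LL_{X/B}$. By Lemma \ref{lem:immersion}, we may assume $i$ is closed. The first projection $p:B\to X$ retracts $i$, so the projection formula gives
\[i^*i_*F=i^*i_*i^*p^*F\simeq i^*(p^*F\otimes i_*\OO_X)\simeq F\otimes i^*i_*\OO_X,\]
naturally in $F$.

For a map $A\to R$ of commutative $\QQ$-algebras, the HKR theorem \cite{TV11, BZN12} is an equivalence of $R$-algebras
\[R\otimes_{R\otimes_AR}R\simeq\Sym_R(\LL_{R/A}[1]),\]
natural in $A\to R$. Given a retraction $R\to A$, base change along it yields
\[A\otimes_RA\simeq\Sym_A(A\otimes_R\LL_{R/A}[1])\simeq\Sym_A(\LL_{A/R}).\]
The second equivalence comes from the transitivity triangle of $A\to R\to A$. Apply this to the sections of $\OO_X\to i^{-1}\OO_B\to\OO_X$ on the \'etale site of $X$, and sheafify. The result is $i^*i_*\OO_X\simeq\Sym(\LL_{X/B})$.

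If $X\to S$ is log flat, then $X\to\Theta$ is flat. Base change gives $i^*\LL_{B/X}\simeq\LL_{X/\Theta}$, which is $\LL^{\log}_{X/S}$ because $\Theta\to\Log S$ is \'etale. Finally, $\LL_{X/B}\simeq i^*\LL_{B/X}[1]$.
\end{proof}

\end{document}
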